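\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{thmdfsu}{Theorem DFSU}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Exc}{\mathbf{Exc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Arbitrary sets of targets]{Shrinking targets for $\mathbb{Z}^m$ actions on tori: arbitrary sets of targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification 2020: 11J83, 11J20, 11K60, 28A80.}

\begin{document}

\begin{abstract}
For a real $n\times m$ matrix $A$, let $\Bad_A$ be the set of $x\in\R^n$ for which $|q|^{m/n}\norm{Aq-x}$ is bounded away from zero as $q$ runs through $\Z^m\setminus\{0\}$. Bugeaud, Harrap, Kristensen and Velani proved that $\Bad_A$ has full Hausdorff dimension in every sufficiently regular fractal $K$. We remove all regularity assumptions. For any Borel set $K$, the equality $\dim(\Bad_A\cap K)=\dim K$ holds for all $A$ outside a set of dimension at most $mn-\frac{m}{m+n}\dim K$. This bound is attained for every positive value of $\dim K$. For regular fractals and every $A$, we prove a quantitative form of the original theorem with the best possible exponent.
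\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let the circle $\R/\Z$ be rotated repeatedly through an irrational angle $\alpha$. The orbit of the origin comes arbitrarily close to every target $x$, and one asks how quickly it does so. The targets approached most slowly form the set
\[
\Bad_\alpha:=\Big\{x\in\R:\ \inf_{q\in\Z\setminus\{0\}}|q|\,\norm{q\alpha-x}>0\Big\}.
\]
Kim \cite{Kim} showed that this set has Lebesgue measure zero. More generally, a matrix $A\in\mat_{n\times m}(\R)$ defines an action of $\Z^m$ on the torus $\T^n$, and we put
\[
\Bad_A:=\Big\{x\in\R^n:\ \inf_{q\in\Z^m\setminus\{0\}}|q|^{m/n}\norm{Aq-x}>0\Big\}.
\]
We write $|\cdot|$ for the supremum norm, $\norm{\cdot}$ for the distance to the nearest integer vector and $\dim$ for Hausdorff dimension.

Bugeaud, Harrap, Kristensen \& Velani \cite{BHKV} proved that
\begin{equation}\label{eq:full}
\dim(\Bad_A\cap K)=\dim K
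\end{equation}
for every $A$, provided that $K$ is the support of an absolutely decaying, $\delta$-Ahlfors regular measure with $\delta>n-1$. Their theorem has since been strengthened by means of Schmidt games. Tseng \cite{Ts} showed that $\Bad_\alpha$ is winning, and Moshchevitin \cite{Mos} and Einsiedler \& Tseng \cite{ET} did the same for $\Bad_A$. The condition $\delta>n-1$ was removed in \cite{ET} and by Broderick, Fishman \& Kleinbock \cite{BFK}. Broderick, Fishman \& Simmons \cite{BFS} proved that $\Bad_A$ is hyperplane absolute winning. When $A$ is itself badly approximable, Bengoechea, Moshchevitin \& Stepanova \cite{BMS} and Beresnevich, Simmons \& Velani \cite{BSV} obtained \eqref{eq:full} for $C^1$ manifolds. The Lebesgue measure of $\Bad_A$ has recently been determined for all $A$ by Kim \& Neckrasov \cite{KN}.

In all of these works, \eqref{eq:full} is derived from regularity of $K$ at every place and every scale. Without such an assumption it cannot hold for all matrices: by Kim's theorem, the complement of $\Bad_\alpha$ contains compact sets of positive measure. For an arbitrary set $K$, the question is therefore how many matrices can violate \eqref{eq:full}. We answer this question. The simplest form of the answer is the following.

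\begin{thm}\label{thm:ae}
Let $K\subseteq\R^n$ be any Borel set. Then $\dim(\Bad_A\cap K)=\dim K$ for almost every $A\in\mat_{n\times m}(\R)$.
\end{thm}

Our main result, Theorem~\ref{thm:main} below, gives the largest possible dimension of the exceptional set. For rotations of the circle it takes the following form.

\begin{cor}\label{cor:circle}
For any Borel set $K\subseteq\R$ of positive dimension,
\[
\dim\{\alpha\in\R:\ \dim(\Bad_\alpha\cap K)<\dim K\}\ \le\ 1-\tfrac12\dim K .
\]
For each value of $\dim K$ in $(0,1]$ there is a compact set $K$ for which equality holds.
\end{cor}

\section{The setup and main result}\label{sec:setup}

For $K\subseteq\R^n$, let
\[
\Exc(K):=\{A\in\mat_{n\times m}(\R):\ \dim(\Bad_A\cap K)<\dim K\}.
\]
We take $\dim\emptyset=0$, so that $\Exc(K)$ is empty when $\dim K=0$.

\begin{thm}\label{thm:main}
\textup{(i)} For any Borel set $K\subseteq\R^n$,
\[
\dim\Exc(K)\ \le\ mn-\frac{m}{m+n}\,\dim K .
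\]
\textup{(ii)} For any $0<s\le n$ there is a compact set $K\subseteq[0,1]^n$ with $\dim K=s$ and
\[
\dim\{A:\ \Bad_A\cap K=\emptyset\}\ =\ mn-\frac{m}{m+n}\,s .
\]
\end{thm}

Theorem~\ref{thm:ae} and Corollary~\ref{cor:circle} are immediate consequences. The statement is of the same type as the bounds of Kaufman \cite{Kau} and Falconer \cite{Fal82} for the exceptional directions in Marstrand's projection theorem.

The construction behind Theorem~\ref{thm:main} also sharpens the theorem of \cite{BHKV} in its own setting, where no matrix is exceptional. For $\eps>0$, let
\[
\Bad_A(\eps):=\Big\{x\in\R^n:\ \liminf_{|q|\to\infty}|q|^{m/n}\norm{Aq-x}\ge\eps\Big\}.
\]
Outside the countable set $A\Z^m+\Z^n$, the union of these sets coincides with $\Bad_A$.

Let $\mu$ be a probability measure with compact support $K\subset\R^n$. It is \emph{$\delta$-Ahlfors regular} if $\mu(B(x,r))\asymp r^\delta$ for $x\in K$ and $0<r\le1$. It is \emph{absolutely $\alpha$-decaying} if, for all $\eta>0$, the $\eta$-neighbourhood of any hyperplane carries a proportion $O((\eta/r)^\alpha)$ of the mass of each such ball. For $\beta>0$, we call a $\delta$-Ahlfors regular measure \emph{convexly $\beta$-decaying} if
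\begin{equation}\label{eq:convex}
\mu(C)\ll\Big(\frac{\vol C}{r^n}\Big)^{\beta}r^\delta
\end{equation}
for every closed convex set $C$ contained in a ball of radius $r\le 1$. By Lemma~\ref{lem:beta} below, this holds with $\beta=\delta-n+1$ whenever $\delta>n-1$, and with $\beta=\alpha/n$ whenever $\mu$ is absolutely $\alpha$-decaying.

\begin{thm}\label{thm:reg}
\textup{(i)} Let $K$ be the support of a $\delta$-Ahlfors regular, convexly $\beta$-decaying measure. There are $C,\eps_0>0$ such that, for every $A\in\mat_{n\times m}(\R)$ and $0<\eps<\eps_0$,
\[
\dim(\Bad_A(\eps)\cap K)\ \ge\ \delta-C\eps^{n\beta}.
\]
In particular, if $\delta>n-1$ then the dimension is at least $\delta-C\eps^{n(\delta-n+1)}$.

\textup{(ii)} For any $n-1<\delta<n$ there are a $\delta$-Ahlfors regular measure with support $K$, a matrix $A$ and a constant $c>0$ such that, for all small $\eps$,
\[
\dim(\Bad_A(\eps)\cap K)\ \le\ \delta-c\,\frac{\eps^{n(\delta-n+1)}}{\log(1/\eps)} .
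\]
\end{thm}

Letting $\eps\to0$ in (i) recovers the main theorem of \cite{BHKV}. The reduction to lacunary sequences used there requires strips of relative width about $\eps^{n/(m+n)}$, which would divide the exponent by $m+n$. Part (ii) shows that our exponent cannot be increased; we do not know whether the logarithm is needed. For $K=[0,1]^n$, the bound in (ii) with $\delta=n$ was proved by Kim, Kim \& Lim \cite{KKL} for all $A$ that are not singular on average. See also \cite{BKLR,KW}.

Theorem~\ref{thm:reg} is proved first. Its proof produces probability densities $\rho_k$ that concentrate on $\Bad_A(\eps)$. The main point in the proof of Theorem~\ref{thm:main} is that $\rho_{k+1}-\rho_k$ is uniformly close to a trigonometric polynomial with very few frequencies. If a measure $\mu$ on $K$ has small Fourier coefficients at these frequencies, then $\rho_k\mu$ has a non-zero limit. It then remains to count the matrices that give rise to a prescribed frequency.

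\section{Preliminaries for Theorem \ref{thm:reg}}\label{sec:prelim1}

Put $d:=m+n$ and $\omega:=n/m$. Balls are closed and taken in the supremum norm. Unless stated otherwise, implied constants depend only on $m$, $n$ and the measure under consideration.

The identity $y\cdot x=q\cdot A^Ty-y\cdot(Aq-x)$ gives the classical transference inequality
\begin{equation}\label{eq:transfer}
\norm{y\cdot x}\le m|q|\,\norm{A^Ty}+n|y|\,\norm{Aq-x}\qquad(y\in\Z^n,\ q\in\Z^m).
\end{equation}
The lattices
\[
\Lambda:=\{(Aq+p,q):p\in\Z^n,\ q\in\Z^m\},\qquad
\Lambda^*:=\{(y,p-A^Ty):y\in\Z^n,\ p\in\Z^m\}
\]
are unimodular and dual to each other. We use two standard facts from the geometry of numbers \cite{Cas}. First, if the dual of a lattice has first minimum $\gg1$, then the lattice has covering radius $O(1)$. Second, if the lattice points of a symmetric convex body span the ambient space, then their number is comparable to the volume of the body divided by the covolume.

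Call $A$ \emph{degenerate} if $A^Ty\in\Z^m$ for some non-zero $y\in\Z^n$. For non-degenerate $A$ and $Y\ge1$, let
\[
\psi(Y):=\min\{\norm{A^Ty}:\ y\in\Z^n,\ 0<|y|\le Y\}.
\]
By Minkowski's theorem,
\begin{equation}\label{eq:mink}
0<\psi(Y)\le Y^{-\omega}.
\end{equation}
Let $y(Y)$ be the first vector attaining this minimum in a fixed enumeration of $\Z^n$. These vectors play the part of the best approximations in \cite{BL,BHKV}. We have $|y(Y)|\to\infty$ as $Y\to\infty$, and $y(Y')=y(Y)$ whenever $|y(Y)|\le Y'\le Y$.

\begin{lem}\label{lem:beta}
Let $\mu$ be $\delta$-Ahlfors regular. If $\delta>n-1$, then \eqref{eq:convex} holds with $\beta=\delta-n+1$. If $\mu$ is absolutely $\alpha$-decaying, then it holds with $\beta=\alpha/n$.
\end{lem}

\begin{proof}
We may assume that $\vol C>0$. By John's theorem, $C$ lies in a rectangular box with sides $r\gg a_1\ge\dots\ge a_n$ and volume $O(\vol C)$. Covering the box by balls of radius $a_n$ gives
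\[
\mu(C)\ll r^\delta\,\frac{a_1}{r}\cdots\frac{a_{n-1}}{r}\Big(\frac{a_n}{r}\Big)^{\delta-n+1}.
\]
This proves the first claim, since $\delta-n+1\le1$. For the second, $C$ lies within $a_n\ll(\vol C)^{1/n}$ of a hyperplane.
\end{proof}

For $Q,u>0$, let
\[
U(Q,u):=\{x\in\R^n:\ \norm{Aq-x}\le u\text{ for some }q\in\Z^m\text{ with }|q|\le Q\}.
\]

\begin{lem}\label{lem:orbit}
Let $\mu$ be $\delta$-Ahlfors regular and convexly $\beta$-decaying, and let $A$ be non-degenerate. If $0<u\le r\le1$ and $D$ is a ball of radius $r$, then
\[
\mu\big(D\cap U(Q,u)\big)\ll\Big(u^n\big(Q+1/\psi(1/r)\big)^m\Big)^\beta r^\delta .
\]
\end{lem}

\begin{proof}
Let $B_u:=[-u,u]^n\times[-2Q,2Q]^m$. Let $N(u)$ be the number of points of $\Lambda\cap B_u$, and let $V(u)$ be their real span. Let $\Phi(u,r)$ be the supremum of $r^{-\delta}\mu(D\cap U(Q,u))$ over balls $D$ of radius $r$. We show, by induction on $\dim V(r)-\dim V(u)$, that
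\begin{equation}\label{eq:Phi}
\Phi(u,r)\ll\Big(\frac{u^nN(r)}{r^nN(u)}\Big)^\beta .
\end{equation}

Suppose that $V(u)=V(r)=V$, and let $\pi:\R^d\to\R^n$ be the projection to the first $n$ coordinates. Split the doubled ball $2D$ into $O(1)$ cubes of side $r$. Two points of $\Lambda$ with $|q|\le Q$ that project into the same cube differ by an element of $V\cap B_r$. Hence $D\cap U(Q,u)$ is covered by $O(1)$ translates of the convex set $C:=\pi(V\cap B_r)+[-u,u]^n$. The number of translates of $V\cap B_u$ needed to cover $V\cap B_r$ is at most a constant times the ratio of their volumes in $V$, and this ratio is $\asymp N(r)/N(u)$. Thus $\vol C\ll u^nN(r)/N(u)$, and \eqref{eq:Phi} follows from \eqref{eq:convex}.

Otherwise, let $u'\in(u,r]$ be least with $V(u')\ne V(u)$. If $u'\le2u$, use $\Phi(u,r)\le\Phi(u',r)$ and the induction hypothesis. If $u'>2u$, take a maximal $(u'/2)$-separated subset of $K\cap D\cap U(Q,u)$. The balls of radius $u'/2$ about its points cover that set, have bounded overlap, and lie in $2D\cap U(Q,u')$. Therefore
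\[
\Phi(u,r)\ll\Phi(u,u'/2)\,\Phi(u',r).
\]
The induction hypothesis applies to both factors. As $N(u'/2)\le N(u')$, we obtain \eqref{eq:Phi}.

Finally, $\Lambda^*$ has no non-zero point $(y,z)$ with $|y|\le1/r$ and $|z|<\psi(1/r)$. So $\Lambda$ has a fundamental domain on which the first $n$ coordinates are $O(r)$ and the last $m$ are $O(1/\psi(1/r))$. Comparing volumes gives $N(r)\ll r^n(Q+1/\psi(1/r))^m$.
\end{proof}

The next lemma is a converse to \eqref{eq:transfer}. It will be used in both of our examples.

\begin{lem}\label{lem:strip}
Let $X,Z>0$. Suppose that the region
\begin{equation}\label{eq:box}
\{(y',p')\in\R^n\times\R^m:\ |y'|\le X,\ |A^Ty'-p'|\le Z\}
\end{equation}
contains a primitive integer point $(y,p)$ with $y\neq0$, and that all its integer points are multiples of $(y,p)$. If $\norm{y\cdot x}\le|y|/X$, then there is $q\in\Z^m$ with $|q|\ll1/Z$ and $\norm{Aq-x}\ll1/X$. In particular,
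\[
|q|^{m/n}\norm{Aq-x}\ll(X^nZ^m)^{-1/n}.
\]
\end{lem}

\begin{proof}
Let $L$ be obtained from $\Lambda$ by multiplying the first $n$ coordinates by $X$ and the others by $Z$. The vector $w:=(y/X,(p-A^Ty)/Z)$ is primitive in $L^*$ and $|w|\le1$. Every point of $L^*\setminus\Z w$ has norm greater than $1$. Hence the orthogonal projection of $L^*$ to $w^\perp$ has first minimum at least $1/2$. This projection is the dual of $L\cap w^\perp$, which therefore has covering radius $O(1)$ in $w^\perp$.

Each hyperplane $\{v:w\cdot v=l\}$ with $l\in\Z$ contains a coset of $L\cap w^\perp$ in $L$. Since $w\cdot(Xx,0)=y\cdot x$ and $\norm{y\cdot x}\le|w|$, the point $(Xx,0)$ is within $O(1)$ of one of these hyperplanes. So it is within $O(1)$ of $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:proof1}

\subsection{The construction}\label{sec:construction}
Let $A$ be non-degenerate, let $\mu$ be as in part (i), and let $\eps$ be small. Put
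\[
\sigma:=\eps^{1/(10d)},\quad H:=\lceil\sigma^\beta\eps^{-n\beta}\rceil,\quad r_k:=e^{-kH},\quad \psi_k:=\psi(1/r_k),\quad y_k:=y(1/r_k).
\]
Since $H\ge\eps^{-\beta/2}$, the ratio $r_{k+1}/r_k$ is smaller than any fixed power of $\eps$. As in the method of Peres \& Schlag \cite{PS}, we remove a set of small local density at each scale.

Write $U_j:=U(e^{\omega j},\eps e^{1-j})$. A point lying in only finitely many $U_j$ belongs to $\Bad_A(\eps)$. For $k\ge1$, let
\[
I_k:=\{j\in\Z:\ kH<j+\tfrac12\log(1/\eps)\le(k+1)H\},\qquad
J_k:=\{j\in I_k:\ e^{\omega j}\psi_k\ge\sigma^3\}.
\]
Then
\begin{equation}\label{eq:scales}
\eps e^{-j}\le\eps^{1/2}r_k\quad\text{and}\quad r_{k+1}\le\eps^{1/2}e^{-j}\qquad(j\in I_k).
\end{equation}
Let $E_k$ be the union of the sets $U_j$ with $j\in J_k$ and of the at most two sets
\[
\{x:\norm{y\cdot x}\le\sigma^2\},\qquad y\in\{y_k,y_{k+1}\},\quad \sigma/r_k<|y|\le\sigma/r_{k+1}.
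\]
We measure distance from $E_k$ by
\[
d_k(x):=\inf\Big\{\frac{\norm{x-z-Aq}}{r_{k+1}}+\frac{\psi_k|q|}{\sigma^3}:\ z\in E_k,\ q\in\Z^m\Big\},
\]
and set $f_k:=\min\{1,\max\{0,d_k-4\}\}$. (If $E_k$ is empty then $f_k=1$.) The function $f_k$ is $\Z^n$-periodic and vanishes within distance $4r_{k+1}$ of $E_k$. By the triangle inequality,
\begin{equation}\label{eq:lip}
|f_k(x+Aq+h)-f_k(x)|\le e^H\big(|h|/r_k+\psi_k|q|\big)\qquad(q\in\Z^m,\ h\in\R^n).
\end{equation}

\begin{lem}\label{lem:obstacles}
\textup{(a)} A point lying in only finitely many $E_k$ belongs to $\Bad_A(\eps)$.

\textup{(b)} For any ball $D$ of radius $r_k$, we have $\mu\{x\in D:f_k(x)<1\}\ll\sigma^\beta r_k^\delta$.
\end{lem}

\begin{proof}
(a) Let $x\in U_j$ with $j\in I_k$ and $k$ large. If $j\in J_k$, then $x\in E_k$. If not, \eqref{eq:transfer} and \eqref{eq:scales} give
\[
\norm{y_k\cdot x}\le m\sigma^3+ne\,\eps^{1/2}\le\sigma^2 .
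\]
Define $i$ by $\sigma/r_i<|y_k|\le\sigma/r_{i+1}$. Then $i\le k$, and $y_k=y_{i+1}$ if $i<k$. Hence $x\in E_i$. Since $i\to\infty$ as $k\to\infty$, the claim follows.

(b) If $f_k(x)<1$, then $x\in E_k+Aq+h$ with $|q|\le5\sigma^3/\psi_k$ and $|h|\le5r_{k+1}$. We estimate this enlargement of each constituent of $E_k$.

For $j\in J_k$, the enlargement of $U_j$ lies in $U(6e^{\omega j},u)$, where $u:=\eps e^{1-j}+5r_{k+1}\le r_k$. For all but $O(\log(1/\eps))$ of these $j$ we have both $e^{\omega j}\psi_k\ge1$ and $r_{k+1}\le\eps e^{-j}$. By Lemma~\ref{lem:orbit}, each such $j$ contributes $O(\eps^{n\beta}r_k^\delta)$. For the other $j$ we still have $u\ll\eps^{1/2}e^{-j}$ and $1/\psi_k\le\sigma^{-3}e^{\omega j}$. As $\eps^{n/2}\sigma^{-3m}\le\sigma^2$, each of them contributes $O(\sigma^{2\beta}r_k^\delta)$. The total is
\[
\ll\big(H\eps^{n\beta}+\sigma^{2\beta}\log(1/\eps)\big)r_k^\delta\ll\sigma^\beta r_k^\delta .
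\]

Now let $y$ be one of the vectors used in $E_k$. Since $\norm{A^Ty}\le\psi_k$, the corresponding enlargement lies in $\{x:\norm{y\cdot x}\le b\}$ with $b\ll\sigma^2+|y|r_{k+1}$. Put $r:=\min\{r_k,1/|y|\}$. Then $b/(|y|r)\ll\sigma$. Indeed, if $|y|\ge1/r_k$ then $|y|r=1$ and $b\ll\sigma$, and otherwise $|y|r>\sigma$ and $b\ll\sigma^2$. Cover $K\cap D$ by $O((r_k/r)^\delta)$ balls of radius $r$. Each of them meets $O(1)$ of the slabs $|y\cdot x-l|\le b$, $l\in\Z$, in convex sets of volume $O(\sigma r^n)$. Now apply \eqref{eq:convex}.
\end{proof}

Using a maximal $r_k$-separated subset, partition $K$ into Borel sets of diameter at most $2r_k$ and measure $\gg r_k^\delta$. Let $S_k$ be the operator that averages over these sets with respect to $\mu$. We use only the following properties: $S_k1=1$, and $S_k$ has a symmetric kernel with $0\le S_k(x,x')\ll r_k^{-\delta}$ which vanishes for $|x-x'|>2r_k$. By Lemma~\ref{lem:obstacles}(b), there is $\theta\asymp\sigma^\beta$, independent of $A$ and $k$, such that
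\[
F_k:=S_kf_k\ge1-\theta\ge\tfrac12 .
\]
Fix $k_0\ge1$ and define
\begin{equation}\label{eq:rho}
\rho_{k_0}:=1,\qquad \rho_{k+1}:=f_k\,S_k(\rho_k/F_k)\quad(k\ge k_0).
\end{equation}
Then
\begin{equation}\label{eq:sup}
0\le\rho_k\le(1-\theta)^{-(k-k_0)}.
\end{equation}
Moreover, $\rho_k\mu$ is the law of $X_k$ for the Markov chain which starts with law $\mu$ and moves from $X_k$ to $X_{k+1}$ with density $S_k(X_k,\cdot)f_k(\cdot)/F_k(X_k)$.

Almost surely $f_i(X_{i+1})>0$ and $|X_{i+1}-X_i|\le2r_i$ for all $i\ge k_0$. Hence $|X_k-X_i|\le3r_i$ for $k\ge i$, and $\dist(X_k,E_i)\ge r_{i+1}$ for $k>i$. The same reasoning applied directly to \eqref{eq:rho} gives the pointwise statement
\begin{equation}\label{eq:support}
\rho_k(x)>0\quad\Longrightarrow\quad\dist(x,E_i)\ge r_{i+1}\ \text{ for all } k_0\le i<k .
\end{equation}

\subsection{Proof of part (i)}
Suppose that $A^Ty\in\Z^m$ for some non-zero $y\in\Z^n$. By \eqref{eq:transfer}, $\Bad_A(\eps)$ contains every $x$ with $y\cdot x\notin\Z$. Hyperplanes are $\mu$-null by \eqref{eq:convex}, so $\Bad_A(\eps)\cap K$ has full measure and hence dimension $\delta$.

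For non-degenerate $A$, let $\nu$ be the law of $\lim X_k$. By \eqref{eq:support} and Lemma~\ref{lem:obstacles}(a), it is supported in $\Bad_A(\eps)\cap K$. By \eqref{eq:sup},
\[
\nu(B(x,r_k))\le\int_{B(x,4r_k)}\rho_k\,d\mu\ll(1-\theta)^{-k}r_k^\delta\le r_k^{\delta-2\theta/H}.
\]
Since $\theta/H\ll\eps^{n\beta}$, the mass distribution principle completes the proof. \qed

\subsection{Proof of part (ii)}
Let $\lambda_1(t)\le\dots\le\lambda_d(t)$ be the successive minima of the lattice
\[
\{(e^{-t}y,\,e^{\omega t}(A^Ty-p)):\ y\in\Z^n,\ p\in\Z^m\}.
\]
We use the following result of Das, Fishman, Simmons \& Urba\'nski \cite[\S4]{DFSU}, stated with the time variable rescaled.

\begin{thmdfsu}
Let $\varphi_1\le\dots\le\varphi_d$ be continuous, piecewise linear functions on $[0,\infty)$ with sum zero and slopes in $[-1,\omega]$. Suppose that on every interval where $\varphi_j<\varphi_{j+1}$, the function $\varphi_1+\dots+\varphi_j$ is convex, with slopes of the form $a\omega-b$ for integers $0\le a\le m$, $0\le b\le n$ satisfying $a+b=j$. Then there is a matrix $A$ such that $\log\lambda_j-\varphi_j$ is bounded for every $j$.
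\end{thmdfsu}

Put $\beta:=\delta-n+1$. In this subsection constants may depend on $A$ and $\delta$. Choose a sequence $(h_i)$ of positive integers made up of constant runs. We require that every positive integer is the value of infinitely many runs, and that the sum of each run is at least the sum of all earlier terms. Let $t_1:=0$ and $t_{i+1}:=t_i+2d^2h_i$.

On $[t_i,t_{i+1}]$, let $\varphi_1$ fall from $0$ to $-(d-1)h_i$ with slope $-1$, return to $0$ with slope $\omega$, and then remain zero. Put $\varphi_2=\dots=\varphi_d:=-\varphi_1/(d-1)$. These functions satisfy the hypotheses of Theorem DFSU. Let $A$ be the resulting matrix.

Consider an index $i$ for which $h=h_i$ exceeds a large constant $h_0$. At time $t=t_i+(d-1)h$ we have $\lambda_1\asymp e^{-(d-1)h}$ and $\lambda_2\asymp e^h$. Let $(z_i,p_i)$ be an integer point realising $\lambda_1(t)$. Then $|z_i|\ll e^{t_i}$, and $e^{\omega t_i}|A^Tz_i-p_i|$ is small. Since $\lambda_1(t_i)\gg1$, it follows that $|z_i|\asymp e^{t_i}$. Lemma~\ref{lem:strip} applies with $X\asymp e^{t+h}$ and $Z\asymp e^{h-\omega t}$. So there is a constant $c_1>0$ such that, for every point $x$ of
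\[
W_i:=\{x:\ \norm{z_i\cdot x}\le c_1e^{-dh}\},
\]
some $q$ satisfies $\norm{Aq-x}\ll e^{-t_i}$ and $|q|^{m/n}\norm{Aq-x}\le C_0e^{-dh/n}$. Given a small $\eps$, let $h$ be least with $C_0e^{-dh/n}<\eps$. Then a point of $\Bad_A(\eps)\setminus(A\Z^m+\Z^n)$ lies in only finitely many $W_i$ with $h_i=h$.

Now fix a large integer $b$, and integers $M_g\in\{\lfloor b^\delta\rfloor,\lceil b^\delta\rceil\}$ with $M_1\cdots M_g\asymp b^{g\delta}$. Starting from $[0,1]^n$, retain $M_g$ of the $b^n$ closed $b$-adic children of each retained cube of generation $g-1$. However the children are chosen, the natural measure on the limit set $K$ is $\delta$-Ahlfors regular.

For each $i$ with $h_i>h_0$, let $g_i$ be greatest with $b^{-g_i}|z_i|\ge2$, and let $g_i'$ be least with $nb^{-g_i'}|z_i|\le c_1e^{-dh_i}$. The ranges $[g_i,g_i']$ are disjoint if $h_0$ is large. In each retained cube of generation $g_i$, select a hyperplane $z_i\cdot x=l$, $l\in\Z$, which meets the concentric cube of half the side. Up to generation $g_i'$, retain all descendants that meet this hyperplane. This is possible because a hyperplane meets only $O(b^{n-1})$ children of any cube. All other choices are arbitrary. Among the retained descendants of generation $g_i'$, the proportion contained in $W_i$ is then
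\[
\gg b^{(g_i'-g_i)(n-1-\delta)}\gg e^{-d\beta h_i}.
\]

Fix $i_0$, and consider the points of $K$ that avoid all $W_i$ with $i\ge i_0$ and $h_i=h$. Take a late run of value $h$, of length $\ell$ and with last index $i$. Then $g:=g_i'\ll\ell h$, and these points are covered by $O\big(b^{g\delta}(1-c_2e^{-d\beta h})^\ell\big)$ cubes of side $b^{-g}$. So they form a set of dimension at most $\delta-c_3e^{-d\beta h}/h$, where $c_2,c_3>0$ are constants. Since $e^{-dh}\asymp\eps^n$, taking the union over $i_0$ completes the proof. \qed

\section{Preliminaries for Theorem \ref{thm:main}}\label{sec:prelim2}

We now carry out the construction of \S\ref{sec:construction} for Lebesgue measure on $\T^n$, with $\delta=n$ and $\beta=1$. This time we let $S_kg(x)$ be the mean of $g$ over $B(x,r_k)$. These operators have the required properties and commute with translations. The functions $\rho_k$ are continuous, and they depend on $A$, $\eps$ and $k_0$ only.

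Fix a small $\zeta>0$. We take $\eps$ small in terms of $\zeta$, $m$ and $n$, so that $\theta$ is as small and $H$ as large as we please. In particular, $H\ge\zeta^{-2}$. Throughout this section and \S\ref{sec:upper} we write $t:=kH$.

For non-degenerate $A$ and $R\ge1$, let
\[
\cB_i(R)=\cB_i(R;A):=\{y\in\Z^n:\ |y|\le R/r_i,\ \norm{A^Ty}\le R\psi_i\}.
\]
Distinct integer vectors with $|y-y'|\le1/r_i$ satisfy $\norm{A^T(y-y')}\ge\psi_i$. By the box principle,
\begin{equation}\label{eq:bohr}
\#\cB_i(R)\ll R^d .
\end{equation}
A \emph{pattern} of order $k$ is a list $(i_1,R_1),\dots,(i_D,R_D)$ in which $1\le i_1\le\dots\le i_D\le k$, each $\log R_l$ is an integer not less than $H$, and $R_1\cdots R_D\le e^{\zeta t}$. Thus $D\le\zeta k$ and $\sum R_l\le e^{\zeta t}$. There are at most $4^k2^{\zeta t}$ patterns of order $k$. Let $\Sigma_k(A)$ be the set of $y$ with $|y|\ge e^{(1-\zeta)t}$ that lie in the sumset
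\begin{equation}\label{eq:sumset}
\cB_{i_1}(R_1)+\dots+\cB_{i_D}(R_D)
\end{equation}
of some pattern of order $k$. By \eqref{eq:bohr}, there is $C_1=C_1(m,n)$ such that
\begin{equation}\label{eq:size}
\#\Sigma_k(A)\le e^{C_1\zeta t},\qquad\text{and}\qquad |y|\le e^{(1+\zeta)t}\ \text{ for } y\in\Sigma_k(A).
\end{equation}

We first approximate a long product by short ones. Polynomials of this kind are known from work on approximate inclusion--exclusion; see Kahn, Linial \& Samorodnitsky \cite{KLS}. We include the short proof.

\begin{lem}\label{lem:poly}
For $0<\xi<1$ there is $c>0$ with the following property. For all large $N$ there is a multilinear polynomial $P$ in $N$ variables, of degree at most $\xi N$, whose coefficients have absolute values summing to at most $3^N$, such that
\[
|g_1\cdots g_N-P(g_1,\dots,g_N)|\le e^{-cN}\quad\text{on }[0,1]^N .
\]
\end{lem}

\begin{proof}
Choose $0<\tau<\xi/2$ so small that $\tau\log(e/\tau)<\frac\xi2\log(1+\sqrt\tau)$. Let $M:=\lceil\tau N\rceil$, and let $T$ be the Chebyshev polynomial of degree $\lfloor\xi N/2\rfloor$. Put
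\[
p(u):=\frac{T\big((N-u)/(N-M)\big)}{T\big(N/(N-M)\big)}\,\prod_{i=1}^M\Big(1-\frac ui\Big).
\]
Then $p(0)=1$ and $p(1)=\dots=p(M)=0$. For integers $M<u\le N$,
\[
|p(u)|\le\binom NM\frac1{T(1+\tau)}\le2\Big(\frac{eN}{M}\Big)^M(1+\sqrt\tau)^{-\lfloor\xi N/2\rfloor}\le e^{-cN}.
\]
Let $P$ be the multilinear polynomial that agrees with $p(\sum_i(1-g_i))$ on $\{0,1\}^N$. Its degree is at most $\deg p\le\xi N$. The required inequality holds at the vertices of the cube, and hence everywhere by multilinearity. The coefficient of a monomial of degree $j$ is a signed sum of $2^j$ values of $P$ at vertices. This gives the bound $3^N$.
\end{proof}

\begin{lem}\label{lem:sparse}
There are $c>0$ and $k_1$, independent of $A$ and $k_0$, with the following property. For non-degenerate $A$ and $k\ge k_0\ge k_1$, there is a trigonometric polynomial $P_k$ with frequencies in $\Sigma_k(A)$ such that
\[
\sup|\rho_{k+1}-\rho_k-P_k|\le e^{-ck}.
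\]
\end{lem}

\begin{proof}
Say that $g:\T^n\to[0,1]$ has \emph{rank $i$} if
\[
|g(x+Aq+h)-g(x)|\le2e^H\big(|h|/r_i+\psi_i|q|\big)\quad\text{for all }x,q,h .
\]

\emph{Step 1: a single factor.} We claim that a function of rank $i$ can be written as
\begin{equation}\label{eq:LP}
g=\sum_{v\ge0}g_v,\qquad \sup|g_v|\ll e^{-v},\qquad g_v\text{ has frequencies in }\cB_i(e^{H+v}).
\end{equation}
On each of $\R^n$ and $\R^m$, fix a smooth even function $\chi$ supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Given $R\ge1$, let $\phi$ be the function on $\R^n$ with $\widehat\phi(y)=\chi(r_iy/R)$. Put $b:=R\psi_i$. If $b<1/2$, let $a_q:=b^m\widehat\chi(bq)$ for $q\in\Z^m$. By Poisson summation,
\[
\sum_qa_qe^{2\pi iq\cdot z}=\sum_{p\in\Z^m}\chi\big((z-p)/b\big).
\]
If $b\ge1/2$, let $a_0:=1$ and $a_q:=0$ for $q\neq0$. In both cases
\[
g^R(x):=\sum_qa_q\int_{\R^n}\phi(h)\,g(x+Aq+h)\,dh
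\]
has frequencies in $\cB_i(R)$. We have $\sum a_q=\int\phi=1$, while $\sum|a_q|$ and $\int|\phi|$ are $O(1)$. Also $\sum|a_q||q|\ll1/b$ and $\int|\phi(h)||h|\,dh\ll r_i/R$. Hence $\sup|g-g^R|\ll e^H/R$. Telescoping along $R=e^{H+v}$ proves \eqref{eq:LP}.

\emph{Step 2: products.} By \eqref{eq:lip}, all translates of $f_i$ and of $(1-\theta)/F_i$ have rank $i$. Iterating \eqref{eq:rho}, we see that each of $\rho_k$ and $\rho_{k+1}$ is a constant, at most $(1-\theta)^{-k}$, times an average of products of such translates. After padding with the function $1$, each product has $2k$ factors, all of rank at most $k$.

Apply Lemma~\ref{lem:poly} with $N=2k$ and $\xi=\zeta/4$, and let $c'$ be the constant it provides. The resulting error is at most $(1-\theta)^{-k}e^{-2c'k}\le e^{-c'k}$, since $\theta$ is small. Each remaining monomial has $D\le\zeta k/2$ factors. Expand these by \eqref{eq:LP}, and discard the terms whose indices satisfy $v_1+\dots+v_D>\zeta t/2$. For such terms
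\[
e^{-(v_1+\dots+v_D)}\le e^{-\zeta t/4}e^{-(v_1+\dots+v_D)/2},
\]
so the total discarded is at most $e^{O(k)}e^{-\zeta t/4}\le e^{-k}$, since $H$ is large. In each retained term the numbers $R_l:=e^{H+v_l}$ have product at most $e^{\zeta t}$. Thus $\rho_{k+1}-\rho_k$ is uniformly within $2e^{-c'k}+2e^{-k}$ of a polynomial $P$ whose frequencies lie in the sumsets \eqref{eq:sumset}.

\emph{Step 3: low frequencies.} Let $Y:=e^{(1-\zeta)t}$, and let $V$ be the function on $\T^n$ with Fourier coefficients $\chi(y/(2Y))$. Then $\int|V|\ll1$ and $\int|\nabla V|\ll Y$. We have
\[
V*(\rho_{k+1}-\rho_k)(x)=\mathbb{E}\big[V(x-X_{k+1})-V(x-X_k)\big].
\]
The pair $(X_k,X_{k+1}-X_k)$ has density at most $2^k$ with respect to the uniform distribution on $\T^n\times B(0,r_k)$. So the right-hand side is $\ll2^kYr_k=2^ke^{-\zeta t}\le e^{-k}$. Therefore $P_k:=P-V*P$ has the required properties.
\end{proof}

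The next lemma accounts for the exponent in Theorem~\ref{thm:main}. For $|y|\asymp e^t$, the matrices in $[0,1]^{mn}$ with $\norm{A^Ty}\le e^{-\omega t}$ have measure about $e^{-nt}$. We show that the much weaker condition $y\in\Sigma_k(A)$ is almost as rare.

\begin{lem}\label{lem:cover}
For large $k$ and any $y\in\Z^n$, the non-degenerate $A\in[0,1]^{mn}$ with $y\in\Sigma_k(A)$ can be covered by
\[
\exp\Big(\big((1+\omega)mn-n+O(\sqrt\zeta)\big)t\Big)
\]
cubes of side $e^{-(1+\omega)t}$. The implied constant depends only on $m$ and $n$.
\end{lem}

\begin{proof}
We may assume that $|y|\ge e^{(1-\zeta)t}$. As there are $e^{O(\zeta t)}$ patterns, we may also fix the pattern. Let $\mathcal A$ be the set of non-degenerate $A$ for which $y$ lies in \eqref{eq:sumset}, and put $\Delta:=\sqrt\zeta\,t$.

\smallskip
\emph{Claim. Let $t\le u\le(1+\omega)(t-\Delta)$, and let $\mathcal Q$ be a cube of side $e^{-u}$. Then $\mathcal A\cap\mathcal Q$ is covered by $e^{m(n-1)\Delta+O(\zeta t)}$ cubes of side $e^{-u-\Delta}$.}
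\smallskip

Fix $A_0\in\mathcal A\cap\mathcal Q$, and let $A$ be any matrix in $\mathcal A\cap\mathcal Q$. For all $z\in\Z^n$ we have $|A^Tz-A_0^Tz|\le n|z|e^{-u}$. Hence
\[
|\psi_i(A)-\psi_i(A_0)|\le\eta_i:=ne^{-u}/r_i .
\]
Call the index $i$ \emph{resolved} if $\psi_i(A_0)\ge\eta_i$. For such $i$,
\begin{equation}\label{eq:resolved}
\cB_i(R;A)\subseteq\cB_i(3R;A_0)\qquad\text{and}\qquad1/r_i\le e^{u/(1+\omega)}\le e^{t-\Delta},
\end{equation}
where the second statement follows from \eqref{eq:mink}. For unresolved $i$, again by \eqref{eq:mink},
\begin{equation}\label{eq:unresolved}
\psi_i(A)\le\min\{2\eta_i,\,r_i^{\omega}\}\ll e^{-u+u/(1+\omega)}\le e^{t-\Delta-u}.
\end{equation}

Represent $y$ as an element of \eqref{eq:sumset} for the matrix $A$. Write $y=y'+y''$, where $y'$ collects the summands with resolved index. By \eqref{eq:resolved} and \eqref{eq:bohr}, there are only $e^{O(\zeta t)}$ possibilities for $y'$, and hence for $y''$, as $A$ varies in $\mathcal A\cap\mathcal Q$. Moreover $|y'|\le e^{\zeta t+t-\Delta}\le|y|/2$. Together with \eqref{eq:unresolved}, this gives
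\[
\tfrac12e^{(1-\zeta)t}\le|y''|\le e^{(1+\zeta)t},\qquad\norm{A^Ty''}\ll e^{(1+\zeta)t-\Delta-u}.
\]
Fix $y''$. Since $u\ge t$, there are $e^{O(\zeta t)}$ possibilities for the integer vector nearest to $A^Ty''$. Fix this vector too. Then the row of $A$ corresponding to a largest coordinate of $y''$ lies within $O(e^{2\zeta t-\Delta-u})$ of a fixed affine function of the other $n-1$ rows. The linear coefficients of this function are at most $1$ in absolute value. The claim follows.

Start with $O(e^{mnt})$ cubes of side $e^{-t}$. Apply the claim with $u=t,\,t+\Delta,\dots$ for as long as it is allowed. There are $O(1/\sqrt\zeta)$ steps, and we end with $(1+\omega)(t-\Delta)<u\le(1+\omega)t$. Subdividing the final cubes costs a factor $e^{O(\Delta)}$. The total number of cubes is
\[
\exp\big(mnt+m(n-1)\omega t+O(\sqrt\zeta\,t)\big).
\]
Since $m\omega=n$, this is the stated bound.
\end{proof}

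\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

The set $\Bad_A$ is $\Z^n$-periodic and depends only on $A$ modulo integer matrices. So we may work on the tori $\T^n$ and $\T^{mn}$. Note that $m/(m+n)=1/(1+\omega)$.

\subsection{Proof of part (i)}\label{sec:upper}
Let $0<s<\dim K$. By Frostman's lemma \cite{Mat}, some compact subset of $K$ supports a probability measure $\mu$ with $\mu(B(x,r))\ll r^s$. Fix a small $\zeta$, and keep the notation of \S\ref{sec:prelim2}. In particular, the functions $\rho_k$ are those built from Lebesgue measure.

For a half-open dyadic cube $\Gamma\subseteq[0,1)^n$, let $\mu_\Gamma$ be the restriction of $\mu$ to $\Gamma$. Convolve $\mu_\Gamma$ with the uniform distribution on $B(0,1/(4Y))$. The resulting density is $O(Y^{n-s})$ and has integral at most $1$. So Parseval's identity gives
\[
\sum_{|y|\le Y}|\widehat{\mu_\Gamma}(y)|^2\ll Y^{n-s}\qquad(Y\ge1).
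\]
Let $\Omega_k$ be the set of $y\in\Z^n$ with $|y|\le e^{(1+\zeta)t}$ such that $|\widehat{\mu_\Gamma}(y)|>e^{-(C_1+n)\zeta t}$ for some $\Gamma$ of side at least $e^{-\zeta t}$. There are $O(e^{n\zeta t})$ such cubes, so
\[
\#\Omega_k\ll e^{(n-s+O(\zeta))t}.
\]
Let $\mathcal E(s,\zeta)$ consist of the degenerate matrices and of those $A$ for which $\Sigma_k(A)\cap\Omega_k\ne\emptyset$ for infinitely many $k$. The degenerate matrices have dimension $mn-m<mn-s/(1+\omega)$. Summing the bound of Lemma~\ref{lem:cover} over $y\in\Omega_k$, and using the natural covers of a limsup set, we obtain
\begin{equation}\label{eq:dimE}
\dim\mathcal E(s,\zeta)\le mn-\frac{s}{1+\omega}+O(\sqrt\zeta).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\dim(\Bad_A\cap K)\ge s-\zeta\qquad\text{for all }A\notin\mathcal E(s,\zeta).
\end{equation}

Fix such an $A$. The sets $\Sigma_k(A)$ and $\Omega_k$ do not depend on $k_0$, so we may take $k_0\ge k_1$ so large that they are disjoint for all $k\ge k_0$. Each $\rho_k$ is non-negative and has Lebesgue integral $1$. Hence the coefficients of the polynomial $P_k$ in Lemma~\ref{lem:sparse} are at most $3$ in absolute value. By \eqref{eq:size},
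\begin{equation}\label{eq:increment}
\Big|\int_\Gamma(\rho_{k+1}-\rho_k)\,d\mu\Big|\le e^{-ck}\mu(\Gamma)+3e^{-n\zeta t}
\end{equation}
whenever $k\ge k_0$ and $\Gamma$ has side at least $e^{-\zeta t}$.

First take $\Gamma=[0,1)^n$. If $k_0$ is large enough, \eqref{eq:increment} shows that $\frac12\le\int\rho_k\,d\mu\le\frac32$ for all $k\ge k_0$. Let $\nu$ be a weak limit point of the measures $\rho_k\mu$. It is non-zero. By \eqref{eq:support} and Lemma~\ref{lem:obstacles}(a), it is supported in $\Bad_A(\eps)\cap K$.

Next let $\Gamma$ have small side $\ell$, and let $k'$ be least with $e^{-\zeta k'H}\le\ell$. By \eqref{eq:sup} and the bound $H\ge\zeta^{-2}$, we have $\rho_{k'}\le2^{k'}\ll\ell^{-\zeta}$. Summing \eqref{eq:increment} from $k'$ onwards gives
\[
\int_\Gamma\rho_k\,d\mu\ll_\zeta\ell^{-\zeta}\mu(\Gamma)+\ell^n\ll\ell^{s-\zeta}\qquad(k\ge k').
\]
Hence $\nu(B(x,r))\ll_\zeta r^{s-\zeta}$ for all small $r$. Since $\Bad_A(\eps)\setminus\Bad_A$ is countable, the mass distribution principle gives \eqref{eq:claim}.

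Finally, fix $\gamma>0$. By \eqref{eq:claim}, the set of $A$ with $\dim(\Bad_A\cap K)<\dim K-\gamma$ is contained in $\mathcal E(s,\zeta)$ whenever $s-\zeta>\dim K-\gamma$. Letting $\zeta\to0$ and then $s\to\dim K$ in \eqref{eq:dimE}, we see that this set has dimension at most $mn-\dim K/(1+\omega)$. A countable union over $\gamma$ completes the proof. \qed

\subsection{Proof of part (ii)}
In view of part (i), only the lower bound is needed. Let $(N_k)_{k\ge2}$ be a very rapidly increasing sequence of primes. Suppressing the index $k$ where convenient, put
\[
Y:=N^{n/s},\qquad b:=k^{-(d-1/2)/m}\,Y^{-\omega},\qquad X:=2kY,\qquad Z:=kb .
\]
Then $Z\to0$ and $X^nZ^m=2^n\sqrt k$. Let
\[
K:=\Big\{x\in[\tfrac13,\tfrac23]^n:\ \dist(x,N_k^{-1}\Z^n)\le\frac1{nX_k}\ \text{ for all }k\ge2\Big\}.
\]
This is the $n$-th power of a Cantor set of a standard type, of dimension $\lim\log N_k/\log X_k=s/n$; see \cite[Examples 4.6 and 4.7]{Fal}. Thus $\dim K\ge s$. The covers by $O(N_k^n)$ cubes of side $O(1/X_k)$ show that $\dim K=s$.

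Let $G_k\subseteq\T^{mn}$ be the open set of matrices that satisfy the hypothesis of Lemma~\ref{lem:strip} with some $(y,p)$ for which $y\in N\Z^n$ and $|A^Ty-p|<Z$. For such $y$ and every $x\in K$ we have $\norm{y\cdot x}\le|y|/X$. So there is $q$ with
\[
\norm{Aq-x}\ll1/X\qquad\text{and}\qquad|q|^{m/n}\norm{Aq-x}\ll k^{-1/(2n)}.
\]
Since $\norm x\ge1/3$, we have $q\ne0$ when $k$ is large. Therefore $\Bad_A\cap K=\emptyset$ for every $A\in\limsup G_k$. It remains to show that
\begin{equation}\label{eq:limsup}
\dim\limsup G_k\ge mn-\frac s{1+\omega}.
\end{equation}

Let $\phi$ be a smooth probability density supported in $(-1,1)^m$. Let $\mathcal Y:=\{y\in N\Z^n:Y\le|y|\le2Y\}$, so that $\#\mathcal Y\asymp Y^{n-s}$. Define smooth probability densities on $\T^{mn}$ by
\[
w_y(A):=b^{-m}\sum_{p\in\Z^m}\phi\big((A^Ty-p)/b\big),\qquad g_k:=\frac1{\#\mathcal Y}\sum_{y\in\mathcal Y}w_y .
\]

\emph{Step 1: $\int_{G_k}g_k\to1$.} Fix $y\in\mathcal Y$. Choose $A\in[0,1)^{mn}$ with density $w_y$, and let $p$ be the integer vector with $|A^Ty-p|<b$. If $p\in N\Z^m$, then $\norm{A^T(y/N)}<b/N$. This has probability $O(N^{-m})$.

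Next fix $y'\in\Z^n$ with $|y'|\le2X$. Consider the event that $|A^Ty'-p'|\le2Z$ for some $p'\in\Z^m$ with $(y',p')$ not parallel to $(y,p)$. We show that its probability is $O(Z^m)$. If $y$ and $y'$ are linearly independent, then $A^Ty'$ is uniformly distributed modulo $1$, and this is clear. Otherwise, write $y=az$ and $y'=a'z$ with $z$ primitive, $a>0$ and $|a'|\le4ka$. On the event in question,
\[
0<|a'p/a-p'|\le2Z+4kb=6Z .
\]
Now $p$ is uniformly distributed modulo $a$, so $a'p/a$ is uniformly distributed on $(l^{-1}\Z/\Z)^m$ for some integer $l\ge1$. The non-zero elements of norm at most $6Z$ make up a proportion $O(Z^m)$ of any such group, as required.

If the region \eqref{eq:box} contains an integer point $(y',p')$ not parallel to $(y,p)$, then the event above occurs for each of the $k$ vectors $y'+jy$ with $1\le j\le k$. By Markov's inequality, this has probability $O(X^nZ^m/k)=O(k^{-1/2})$.

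Suppose that there is no such point and that $p\notin N\Z^m$. Divide $(y,p)$ by the greatest common divisor of its coordinates. As $N$ is prime, the first component remains in $N\Z^n$. Hence $A\in G_k$, and Step 1 is proved.

\emph{Step 2: energy.} The rest of the argument is in the spirit of Persson \& Reeve \cite{PR}. Fix $s/(1+\omega)<\kappa'<\kappa<m$. For a function or measure $g$ on $\T^{mn}$, let
\[
I(g):=\sum_{\xi\in\Z^{mn}}(1+|\xi|_2^2)^{-\kappa/2}\,|\widehat g(\xi)|^2 ,
\]
where $|\cdot|_2$ is the Euclidean norm. This is the energy for the periodised Bessel kernel, which is positive and comparable to $\norm{A-A'}^{\kappa-mn}$. So $I$ is monotone on non-negative functions, and a set carrying a non-zero measure with $I<\infty$ has dimension at least $mn-\kappa$.

The Fourier series of $w_y$ has the coefficient $\widehat\phi(bv)$ at the frequency $yv^T$, for $v\in\Z^m$, and no other terms. By the divisor bound, a non-zero integer matrix $\xi$ has $O(|\xi|^{\kappa-\kappa'})$ representations as $yv^T$. By the Cauchy--Schwarz inequality, with constants depending on $\kappa$ and $\kappa'$,
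\[
I(g_k-1)\ll\frac{Y^{-\kappa'}}{\#\mathcal Y}\sum_{v\ne0}\frac{|\widehat\phi(bv)|^2}{|v|^{\kappa'}}\ll Y^{s-n-\kappa'}b^{\kappa'-m}\le k^d\,Y^{s-(1+\omega)\kappa'}\longrightarrow0 .
\]

Multiplication by a smooth function is bounded for the Sobolev norm $I^{1/2}$. So for any fixed smooth $\Psi\ge0$ we have $I(\Psi g_k)\to I(\Psi)$ and $\int\Psi g_k\to\int\Psi$. By Step 1, for large $k$ we may multiply $\Psi g_k$ by a smooth cut-off, with values in $[0,1]$ and compact support in $G_k$, and lose arbitrarily little mass. This does not increase $I$.

Starting from $\Psi_0=1$ and iterating, we obtain indices $k(1)<k(2)<\cdots$ and smooth functions $\Psi_j\ge0$ with nested supports such that
\[
\operatorname{supp}\Psi_j\subset G_{k(j)},\qquad\int\Psi_j>\tfrac12,\qquad I(\Psi_j)<2 .
\]
Any weak limit point of the $\Psi_j$ is a non-zero measure with $I\le2$, supported in $\limsup G_k$. Letting $\kappa$ decrease to $s/(1+\omega)$ proves \eqref{eq:limsup}. This completes the proof of Theorem~\ref{thm:main}. \qed

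\end{document}
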